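\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\wick}[1]{{:}#1{:}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\gh}{\mathfrak{h}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\D}{{\tt d}}

\begin{document}

\begin{center}
{\Large\bf LIMITS OF WICK POLYNOMIALS\\[4pt] ARE WICK POWER SERIES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large Abstract}
\end{center}

We determine the quantum fields that arise as limits of Wick polynomials of
generalized free fields in space-time dimension at least three. The degrees
of the polynomials and the number, spins, and mass spectra of the free fields
may vary arbitrarily, and derivatives of all orders are allowed. If the
two-point functions are bounded as Gevrey ultradistributions, then all vacuum
expectation values converge along a subsequence, and the limit is a Wick
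power series in countably many new generalized free fields. If they are
bounded as tempered distributions, the limit has bounded degree and trivial
scattering. The proof rests on a crossing inequality that is uniform over all
free fields.

\section{Introduction}

Wick polynomials and Wick power series are the standard source of local
quantum fields in four dimensions. For a given free field, the convergence of
such series has been studied since the work of Jaffe \cite{Jaffe} and
Rieckers \cite{Rieckers}. Smirnov and Soloviev \cite{SS1} found a criterion
for the test function space that also covers an indefinite metric, and
nonlocal sums were treated in \cite{SS2,Soloviev}. These sums stay in the
suitably extended Borchers class of the free field and therefore describe no
interaction.

Much more freedom is available if the free fields are allowed to change
during the limiting process. One can let their number tend to infinity, move
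their masses, and raise the spins, the number of derivatives, and the degree
of the polynomial. Positivity, covariance, locality, and the spectral
condition are preserved when the Wightman functions converge, so every such
limit is a candidate for a new model. Arbitrary square-integrable functions
of a Gaussian variable are limits of Hermite polynomials, and Haag's
expansion \cite{Haag} formally writes any asymptotically complete field as a
limit of nonlocal polynomials in a free field. It is thus natural to ask
whether local polynomials can approximate an interacting field, or any field
outside the Borchers classes of free fields. One family of solutions of the
axioms, constructed by Read \cite{Read}, was shown by Rehren \cite{Rehren} to
lie in the Borchers class of a system of generalized free fields. We know of
no earlier result on arbitrary limits.

We prove that in dimension $\D\ge3$ every limit in the sense of tempered
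distributions or Gevrey ultradistributions has the form
\begin{equation}
\varphi(x)=\sum_K d_K\,\wick{\chi^K}(x),\qquad
\chi^K=\prod_\alpha\chi_\alpha^{K_\alpha},
\label{series}
\end{equation}
where the $\chi_\alpha$ are countably many mutually local generalized free
fields. The $\chi_\alpha$ need not be limits of the original free fields. For
example, if $\phi_0,\phi_1,\dots$ are independent copies of a free field,
then $\nu^{-1/2}\phi_0\sum_{j=1}^\nu\wick{\phi_j^2}$ tends to $\phi_0\chi$,
where $\chi$ is a generalized free field with the two-point function of
$\wick{\phi_1^2}$. Our theorem says that this central limit effect is the
only new phenomenon. Its sole hypothesis is a bound on the two-point
functions, so it is also a compactness theorem.

The algebraic part of the proof follows known ideas. Herry, Malicet, and Poly
\cite{HMP} showed that limits in law of Gaussian polynomials of bounded
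degree are Gaussian polynomials in new variables. Related results are the
contraction criterion of Nualart and Peccati \cite{NP}, the compactness
theorem of Regts and Schrijver \cite{RS} for tensors, and the theorem of
Erman, Sam, and Snowden \cite{ESS} on ultraproducts of polynomial rings. In
field theory there are two further difficulties. The degrees are not given to
be bounded, and the two-point function sees only the part of a Wick
polynomial in which all particles are created. Both are overcome by an
inequality that bounds the annihilation part of a localized free field by its
creation part. It is related to the estimates of modular operators by
Buchholz, D'Antoni, and Longo \cite{BDL}, but it reaches the symmetric
exponent, which is needed for tensor powers, and its constant is small. The
smallness requires $\D\ge3$.

Sec.~2 contains the definitions. The crossing inequality is proved in Sec.~3.
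In Sec.~4, it is used to estimate all Wightman functions of a Wick polynomial
by its two-point function. Sec.~5 deals with limits of tensors, and the main
theorem is proved in Sec.~6. Tempered fields and their scattering are
considered in Sec.~7. In Sec.~8, we show that for scalar fields without
derivatives a pointwise Euclidean bound suffices, even with an indefinite
metric. Sec.~9 lists the questions left open.

\section{Wick polynomials of generalized free fields}

Throughout, $\D\ge3$. We write $\hat f(p)=\int e^{ipx}f(x)\,\dd x$, denote
the Euclidean norm by $|\cdot|$ and the closed forward cone by $\bar V_+$,
and set $e_0=(1,\mathbf 0)$ and $O_R=\{x:|x^0|+|\mathbf x|<R\}$. The Schwartz
space is $S$. The Gelfand-Shilov space $S^\beta$ consists of the $f$ such
that $|\partial^\kappa\hat f(p)|\le C_\kappa\exp(-c|p|^{1/\beta})$ for some
$c>0$ and all $\kappa$. The space $\cE=\bigcap_{\beta>1}S^\beta$ contains
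nonzero nonnegative functions with arbitrarily small support.

Let $\gh=\gh_0\oplus\gh_1$ be a one-particle Hilbert space with Bose and
Fermi parts. It carries a representation $e^{iPx}$ of the translations with
spectrum in $\bar V_+$ and with no nonzero invariant vector. We put $H=P^0$
and let $\Omega$ be the Fock vacuum. By a {\it free system} we mean a complex
linear space $E=E_0\oplus E_1$ of translation covariant Bose and Fermi fields
that are linear in the creation and annihilation operators, are each defined
on some $S^\beta$ with $\beta>1$, and obey normal commutation relations at
spacelike separation. We require $E$ to be closed under the conjugation
$\chi\to\chi^*$. Elements of $E_0$ and $E_1$ are called even and odd, and
both are called homogeneous. Components and derivatives of a field are
regarded as separate elements of $E$. Lorentz covariance is not needed before
Sec.~7.

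For a field $\chi$, we let $\chi\Omega$ denote the generalized vector
$\chi(0)\Omega$ and $\mu_\chi$ its spectral measure, so that
$\|\chi(f)\Omega\|^2=\int|\hat f|^2\dd\mu_\chi$. For $y>0$, the formula
\begin{equation}
\|\chi\|_y^2=\|e^{-yH}\chi\Omega\|^2+\|e^{-yH}\chi^*\Omega\|^2
\label{ynorm}
\end{equation}
defines a Hilbert norm on $E$. It is invariant under conjugation and
decreases with $y$.

Let $\Sym^kE\subset E^{\otimes k}$ be the space of algebraic tensors that are
symmetric with the usual sign rule for odd elements. The product of two such
tensors is their symmetrized tensor product, and conjugation reverses the
order of factors. A Hilbert norm on $E$ with $E_0\perp E_1$ induces the
{\it Fock norm} on $\Sym^kE$, which is $\sqrt{k!}$ times the tensor norm and
is denoted by the same symbol. Each $t\in\Sym^kE$ determines a local field
$\wick t(x)$ in the standard way \cite{WG,SS1}. By a {\it Wick polynomial} we
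mean a finite sum $\varphi=\sum_k\wick{t_k}$ with even tensors $t_k=t_k^*$.

Suppose we are given bilinear forms $w^{ij}$ on $E$, $1\le i<j\le n$, that
vanish on pairs of opposite parity. We define the multilinear {\it Wick sum}
$\cW(t_1,\dots,t_n)$ as follows. If each $t_i$ is a product of homogeneous
elements, called its legs, we sum over all pairings of the legs in which no
two legs of the same $t_i$ are paired. A pairing contributes the product of
the corresponding values of the $w^{ij}$, times the sign of the permutation
of the odd legs.

\medskip
{\bf Lemma 1.} {\it If all the forms $w^{ij}$ have norm at most $1$ and
$t_i\in\Sym^{k_i}E$, then}
\begin{equation}
|\cW(t_1,\dots,t_n)|\le\prod_{i=1}^n n^{k_i/2}\|t_i\|.
\label{wicksum}
\end{equation}

{\bf Proof.} By the Cauchy-Schwarz inequality, the contraction of two tensors
along any set of legs has tensor norm at most the product of their tensor
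norms. Permutations of legs, with their signs, are unitary. Merging the
tensors one at a time, we see that each pairing contributes at most
$\prod_i\|t_i\|/\sqrt{k_i!}$. If $k=\sum k_i$, the number of pairings is at
most $\sqrt{k!}\le n^{k/2}\prod_i\sqrt{k_i!}$. The lemma is proved.
\medskip

Let $T_y$ be the set of complex configurations $z=(z_1,\dots,z_n)$ with
${\rm Im}(z_{i+1}-z_i)\in 2ye_0+\bar V_+$ for all $i$. The union of these
sets is the usual tube. By the Wick theorem, the analytic Wightman function
of $\wick{t_1},\dots,\wick{t_n}$ is the Wick sum $\cW(t_1,\dots,t_n;z)$
formed with
\begin{equation}
w^{ij}(\chi,\chi')=(\chi^*\Omega,\,e^{iP(z_j-z_i)}\chi'\Omega).
\label{edge}
\end{equation}
For $z\in T_y$, these forms have norm at most $1$ with respect to
(\ref{ynorm}).

We use the following standard fact about boundary values.

\medskip
(B) {\it Let $W$ be holomorphic in the tube, and let
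$|W|\le M\exp(Cy^{-a})$ on $T_y$ for $0<y\le1$. Then $W$ has a boundary value
on $S^\beta$ whenever $1/\beta>a/(1+a)$, and $|W(f)|\le C_fM$. Locally
uniform convergence under a common bound of this form implies convergence on
every $f\in S^\beta$. The same is true for $S$ if $|W|\le My^{-a}$.}
\medskip

To see this, decompose $f=\sum_jf_j$ by a dyadic partition of unity in
momentum space and write $W(f_j)=\int W(x+i\eta_j)f_j(x+i\eta_j)\,\dd x$.
Here the consecutive components of $\eta_j$ differ by $2y_je_0$, and
$y_j=2^{-j/(1+a)}$. The $j$th term is then bounded by
$C'M\exp(C'2^{ja/(1+a)}-c2^{j/\beta})$, and dominated convergence applies. In
the tempered case, take $y_j=2^{-j}$.

A series of Wick monomials is said to converge on a test function space if
its smeared partial sums, applied repeatedly to $\Omega$ and interspersed
with any smeared free fields, give norm convergent vectors. As in \cite{SS1},
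the limits span an invariant domain on which the sum is defined. If the space
contains compactly supported functions, the sum is local and is local
relative to the free fields.

\section{Crossing lemma}

Let $u$ be a homogeneous operator localized in $O_R$, and let $\mu_+$ and
$\mu_-$ be the spectral measures of $u\Omega$ and $u^*\Omega$. Locality gives
\begin{equation}
\int e^{-ipx}\dd\mu_+(p)=\varsigma\int e^{ipx}\dd\mu_-(p)
\qquad\text{for }|\mathbf x|>|x^0|+2R,
\label{local}
\end{equation}
where $\varsigma=1$ for even $u$ and $\varsigma=-1$ for odd $u$.

\medskip
{\bf Lemma 2.} {\it Let $\mu_\pm$ be positive measures on $\bar V_+$ that
have finite moments of all orders, have no atom at the origin, and satisfy
$(\ref{local})$. Let $M$ be the sum of their total masses and $h$ the smaller
of these masses. There are constants $c_0,C>0$ depending only on $\D$ such
that}
\begin{equation}
\int e^{-2yp^0}\dd(\mu_++\mu_-)\le C(R/y)^{1/9}\,h^{2/3}M^{1/3}
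\qquad(R\le c_0y).
\label{crossing}
\end{equation}

{\bf Proof.} As in the derivation of the Jost-Lehmann-Dyson representation
\cite{Dyson}, we introduce a variable $\sigma$ conjugate to $m=\sqrt{p^2}$.
The smooth function
$$
F(x,\sigma)=\int e^{-ipx}\cos(\sigma m)\,\dd\mu_+
-\varsigma\int e^{ipx}\cos(\sigma m)\,\dd\mu_-
$$
solves the wave equation in $\D+1$ dimensions and is even in $\sigma$. We
first show that
\begin{equation}
F=\partial_0F=0\qquad\text{for }x^0=0,\ |\mathbf x|>2R,\ \sigma\in\mathbb R.
\label{cauchy}
\end{equation}
Fix such an $\mathbf x$, a number $\sigma>0$, and $\rho$ with
$2R<\rho<|\mathbf x|$. Put $\mathbf e=\mathbf x/|\mathbf x|$, and let $X$ be
the wedge $\{x':\mathbf x'\cdot\mathbf e-2R>|x'^0|\}$. Both $F$ and
$\partial_\sigma F$ vanish on $X\times\{0\}$. Hence the function equal to $F$
for positive $\sigma$ and to zero for negative $\sigma$ solves the wave
equation in $X\times\mathbb R$. This region contains the open double cone
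with vertices $(\pm T,(\rho+T)\mathbf e,-1)$. A solution of the wave equation
that vanishes near the axis of a double cone vanishes in the whole double
cone (a case of Theorem 8.6.8 in \cite{Hormander}). For large $T$, our double
cone contains $(0,\mathbf x,\sigma)$. Evenness and continuity now give
(\ref{cauchy}).

Define
$$
\Phi(\tau,\mathbf x,\sigma)=
\begin{cases}
\int e^{-\tau p^0+i\mathbf p\cdot\mathbf x}\cos(\sigma m)\,\dd\mu_+,&\tau>0,\\[2pt]
\varsigma\int e^{\tau p^0-i\mathbf p\cdot\mathbf x}\cos(\sigma m)\,\dd\mu_-,&\tau<0.
\end{cases}
$$
This function is harmonic in both half-spaces. By (\ref{cauchy}), its values
and normal derivatives match at $\tau=0$ for $|\mathbf x|>2R$. It is
therefore harmonic wherever $r=|(\tau,\mathbf x)|>2R$. We have $|\Phi|\le M$
everywhere and $|\Phi|\le h$ in one of the half-spaces. The left-hand side of
(\ref{crossing}) equals
$|\Phi(2y,\mathbf 0,0)|+|\Phi(-2y,\mathbf 0,0)|$.

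Let $Y$ be a spherical harmonic of degree $\ell$ on $S^{\D-1}$, of unit norm
for the normalized surface measure. Let $c(r,\sigma)$ be the corresponding
coefficient of $\Phi$ on the sphere of radius $r$ in the variables
$(\tau,\mathbf x)$. Then $|c|\le M$ and
$$
\Bigl(\partial_r^2+\frac{\D-1}{r}\,\partial_r+\partial_\sigma^2
-\frac{\ell(\ell+\D-2)}{r^2}\Bigr)c=0 .
$$
Because the measures have no atom at the origin, $\Phi\to0$ uniformly as
$|\tau|\to\infty$. Consequently $c\to0$ as $r\to\infty$, uniformly in
$\sigma$. The function $r^{-\ell-\D+2}$ solves the same equation. Applying
the maximum principle for bounded solutions in the strip $3R\le r\le r_1$ and
letting $r_1\to\infty$, we obtain $|c(r,\sigma)|\le M(3R/r)^{\ell+\D-2}$.

We now restrict to the sphere $r=2y$, $\sigma=0$, and let $\Phi_\ell$ be the
component of degree $\ell$. The space of harmonics of degree $\ell$ has
dimension at most $\D^\ell$, whence
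\begin{equation}
\sup|\Phi_\ell|\le M(3R/2y)^{\D-2}\epsilon^\ell,\qquad
\epsilon=3\sqrt{\D}\,R/2y .
\label{harm}
\end{equation}
Choose $c_0$ so that $\epsilon\le30^{-4}$. Since $\D\ge3$, summing
(\ref{harm}) gives
\begin{equation}
|\Phi|\le3MR/y
\label{first}
\end{equation}
on this sphere.

On a great circle through the two poles $\tau=\pm2y$, the sum
$\sum_{\ell\le n}\Phi_\ell$ is a trigonometric polynomial of degree at most
$n$. It differs from $\Phi$ by at most $2M\epsilon^{n+1}$. If such a
polynomial is bounded by $1$ on a half-circle, then Lagrange interpolation at
$2n+1$ equidistant nodes bounds it everywhere by $(2e)^{2n}\le30^n$. Thus, on
the great circle,
$$
|\Phi|\le30^n(h+2M\epsilon^{n+1})+2M\epsilon^{n+1}.
$$
If $h=0$, we let $n\to\infty$. Otherwise, we choose $n\ge0$ with
$\epsilon^{n+1}\le h/M\le\epsilon^n$, so that $30^n\le(M/h)^{1/4}$. In either
case,
\begin{equation}
|\Phi|\le5h^{3/4}M^{1/4}.
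\label{second}
\end{equation}
The product of (\ref{first}) raised to the power $1/9$ and (\ref{second})
raised to the power $8/9$ gives (\ref{crossing}). The lemma is proved.

\section{Estimates in terms of the two-point function}

The norm $\|t\|_y$ includes all the ways of distributing the legs of $t$
between creation and annihilation. We now bound it by the spectral measure of
the field. We consider two kinds of weights: a power $b(s)=(1+s)^N$ and a
Gevrey weight $b(s)=\exp s^\gamma$ with $0<\gamma<1$. Both satisfy
$b(s+s')\le b(s)b(s')$.

\medskip
{\bf Theorem 1.} {\it Let $\varphi=\sum_k\wick{t_k}$ be a Wick polynomial of
any free system. For all $L\ge1$ and $0<y\le1$,
\begin{equation}
\sum_kL^k\|t_k\|_y^2\le B(L,y)\int b(p^0)^{-2}\,\dd\mu_\varphi(p).
\label{main}
\end{equation}
For a power weight, $B(L,y)=C(L^9/y)^a$ with $a=4N+\D$, and finiteness of the
integral implies that $t_k=0$ for $k>9a$. For a Gevrey weight,
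$B(L,y)=C\exp\bigl(C(L^9/y)^a\bigr)$ with any $a>\gamma/(1-\gamma)$. The
constant $C$ depends only on $\D$, $b$, and $a$.}

\medskip
{\bf Proof.} Let $R\le c_0y$, and let $\mathcal K$ be a finite-dimensional
space spanned by smeared homogeneous fields $\chi(f)$, with $f\in\cE$
supported in $O_R$. On $\mathcal K$ we have the Hermitian forms
$$
q_+(u)=\|u\Omega\|^2,\qquad q_-(u)=\|u^*\Omega\|^2,\qquad
q(u)=\|e^{-yH}u\Omega\|^2+\|e^{-yH}u^*\Omega\|^2 .
$$
Choose a homogeneous basis in which $q_+=\sum s_i|u_i|^2$ and
$q_-=\sum(1-s_i)|u_i|^2$, and introduce the geometric mean
$q_0=\sum\sqrt{s_i(1-s_i)}\,|u_i|^2$.

We group the basis vectors according to their parity, according to whether
$s_i\le1/2$, and according to the integer $j\ge1$ for which
$2^{-j-1}<\min(s_i,1-s_i)\le2^{-j}$. Put $\delta=(R/y)^{1/9}$. On the span of
one group, Lemma 2 gives
$$
q\le C\delta\,2^{-2j/3}(q_++q_-)\le2C\delta\,2^{-j/6}q_0 .
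$$
It also shows that $q$ vanishes on the basis vectors with $s_i\in\{0,1\}$.
There are at most four groups for each $j$, and the groups are orthogonal for
$q_0$. The triangle and Cauchy-Schwarz inequalities therefore give
$q\le C_1\delta q_0$ on all of $\mathcal K$, with $C_1$ depending only on
$\D$. Inequalities between positive forms are preserved by tensor powers, so
\begin{equation}
q^{\otimes k}\le(C_1\delta)^kq_0^{\otimes k}
\le\tfrac12(C_1\delta)^k\bigl(q_+^{\otimes k}+q_-^{\otimes k}\bigr).
\label{tensor}
\end{equation}
The last step is the arithmetic-geometric mean inequality in the product
basis.

We identify a field $\chi$ with the generalized vector
$(\chi\Omega,\overline{\chi^*\Omega})$ of $\gh\oplus\bar\gh$. On the second
summand we take the momentum to be $-P$ and keep the energy $H$ positive.
Smearing with $f$ is then multiplication by $\hat f$ of the momentum. Let $Q$
and $\mathsf H$ be the total momentum and total energy on the $k$th tensor
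power. They satisfy $|Q|\le\sqrt2\,\mathsf H$.

Let $f\in\cE$ be supported in $O_{R/2}$. Smear each leg of $t_k$ with
$g(\cdot-x)$, where $g\in\cE$ is nonnegative, has integral $1$, and is
supported in $O_{R/2}$. Then integrate over $x$ with the weight $f(x)$.
Inequality (\ref{tensor}) holds for the Riemann sums of this integral and
hence for the integral itself. We let $g$ tend to the delta function, using
Fatou's lemma on the left and $|\hat g|\le1$ on the right. If $\mu_k$ denotes
the spectral measure of $\wick{t_k}$, the result in Fock norms is
\begin{equation}
\|\hat f(Q)e^{-y\mathsf H}t_k\|^2\le\tfrac12(C_1\delta)^k
\int\bigl(|\hat f(p)|^2+|\hat f(-p)|^2\bigr)\dd\mu_k(p).
\label{smeared}
\end{equation}

It remains to remove the factor $\hat f(Q)$. Fix $f_0\in\cE$ supported in
$O_{1/2}$ with $\hat f_0(0)=1$. We apply (\ref{smeared}) with
$\hat f(p)=\hat f_0(R(p+v))$, multiply by $e^{-2y|v|}$, and integrate over
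$v$. For $y\le1$, the kernel on the left satisfies
$$
\int e^{-2y|v|}|\hat f_0(R(Q+v))|^2\,\dd v\ge c\,e^{-2y|Q|}
\ge c\,e^{-4y\mathsf H}.
$$
Since $b(p^0)\le b(|v|)\,b(|v\pm p|)$, the kernel on the right is at most
$b(p^0)^{-2}J(R)$, where
$$
J(R)=\sup_v\bigl(b(|v|)^2e^{-2R|v|}\bigr)
\int b(|v|)^2|\hat f_0(Rv)|^2\,\dd v .
$$
We have obtained
\begin{equation}
\|t_k\|_{3y}^2\le C\bigl(C_1(R/y)^{1/9}\bigr)^kJ(R)\int b(p^0)^{-2}\dd\mu_k .
\label{degree}
\end{equation}
For a power weight, $J(R)\le CR^{-4N-\D}$. For a Gevrey weight, we use
$|\hat f_0(v)|\le C\exp(-|v|^{\gamma'})$ with $\gamma'$ close to $1$ and find
$J(R)\le C\exp R^{-a}$.

Terms of different degrees create orthogonal vectors, so
$\mu_\varphi=\sum_k\mu_k$. Taking $R=cyL^{-9}$ with a small $c$, summing
(\ref{degree}) over $k$, and replacing $3y$ by $y$, we get (\ref{main}). For
a power weight and $k>9a$, the right-hand side of (\ref{degree}) tends to
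zero as $R\to0$. The theorem is proved.

\medskip
{\bf Remark.} Together with Lemma 1 and (B), Theorem 1 determines the test
function space of any series $\sum_k\wick{t_k}$ with positive metric, up to
an arbitrarily small change of the index. If the series converges on the
vacuum for all test functions in $S^\beta$, then it converges as an operator
series on every $S^{\beta'}$ with $1<\beta'<\beta$. In contrast to
\cite{SS1}, no regularity of the coefficients is required, and any number of
fields and derivatives may occur.

\section{Limits of symmetric tensors}

Let $E_\nu$, $\nu=1,2,\dots$, be finite-dimensional Hilbert spaces, each with
orthogonal even and odd parts and an isometric conjugation preserving them.
Fix a free ultrafilter on the indices; limits in this section are taken along
it. Let $A_k$ be the ultraproduct of the spaces $\Sym^kE_\nu$. This is the
Hilbert space of bounded sequences $(t_\nu)$ modulo those with
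$\lim\|t_\nu\|=0$. The products $A_k\times A_l\to A_{k+l}$ are bounded, and
parity and conjugation pass to $A_k$. By Lemma 1, uniformly bounded forms
$w_\nu^{ij}$ define a bounded multilinear functional $\cW=\lim\cW_\nu$ on
$A_{k_1}\times\dots\times A_{k_n}$.

For $k\ge1$, let $\Pi_k$ be the orthogonal complement in $A_k$ of all the
products $A_lA_{k-l}$ with $0<l<k$. We call its elements {\it pure}. Each
$\Pi_k$ is invariant under parity and conjugation, so it has an orthonormal
basis of homogeneous self-adjoint elements. Let $\{\pi_\alpha\}$ be the union
of these bases, ordered in any way, and let $k_\alpha$ be the degree of
$\pi_\alpha$. A multi-index $K$ has finitely many nonzero entries, and
$K_\alpha\le1$ when $\pi_\alpha$ is odd. We put $K!=\prod K_\alpha!$ and
$|K|=\sum k_\alpha K_\alpha$. The next lemma is the version of the results
in \cite{HMP,NP,RS,ESS} that we need.

\medskip
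{\bf Lemma 3.} {\it Let the forms $w_\nu^{ij}$ be uniformly bounded. On
monomials in the $\pi_\alpha$, the functional $\cW$ equals the Wick sum in
which each $\pi_\alpha$ is a single leg and the pairing of $\pi_\alpha$ in
position $i$ with $\pi_{\alpha'}$ in position $j$ has the value of their
two-argument Wick sum formed with $w^{ij}$. The monomials $\pi^K/\sqrt{K!}$
with $|K|=k$ form an orthonormal basis of $A_k$.}

\medskip
{\bf Proof.} For a symmetric tensor $t$ of degree $k$ and $0<l<k$, let
$\|t\|_{(l)}$ be the supremum of $|(t,s\otimes s')|$ over unit tensors $s$
and $s'$ of degrees $l$ and $k-l$. The scalar product does not change when
$s$, $s'$, and $s\otimes s'$ are symmetrized. Choosing maximizing $s$ and
$s'$ for each $\nu$, we see that $\pi=(\pi_\nu)$ is pure if and only if
\begin{equation}
\lim\|\pi_\nu\|_{(l)}=0\qquad(0<l<k).
\label{pure}
\end{equation}
The quantity $\|t\|_{(l)}$ is the norm of $t$ regarded as an operator from
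$l$ of its legs to the others. Hence the contraction of $\pi_\nu$ with any
bounded sequence of tensors along $l$ legs, $0<l<k$, tends to zero in the
tensor norm.

Now expand the Wick sum of several monomials into pairings of the legs of all
their pure factors. Suppose that, in some pairing, two factors are joined by
at least one leg but not by all the legs of one of them. Contracting these
two factors first gives a tensor tending to zero. The remaining contractions
are bounded as in Lemma 1, so this pairing does not contribute to the limit.
In every other pairing, the factors are completely contracted in pairs.
Summing over the pairings of legs within each pair gives the two-argument
Wick sums. The remaining sign is that of the permutation of the odd factors.
This proves the first assertion.

The Fock scalar product $(s,t)$ is the Wick sum of $s^*$ and $t$ for the form
$w(\chi,\chi')=(\chi^*,\chi')$. The first assertion therefore gives
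$(\pi^K,\pi^{K'})=K!\,\delta_{KK'}$. Completeness follows by induction on
$k$, because $A_k$ is the closed span of $\Pi_k$ and of the products of
elements of lower degree. The lemma is proved.

\section{Closure theorem}

{\bf Theorem 2.} {\it Let $\D\ge3$ and $1<\beta'<\beta$. Let $\varphi_\nu$ be
Wick polynomials, each of its own free system, such that
$\sup_\nu\|\varphi_\nu(f)\Omega\|<\infty$ for every $f\in S^\beta$. Then
there are a subsequence, a free system spanned by countably many Hermitian
fields $\chi_\alpha$ defined on $S^{\beta'}$, positive integers $k_\alpha$,
and coefficients $d_K$ with
\begin{equation}
\sum_KL^{|K|}K!\,|d_K|^2<\infty\qquad\text{for all }L,
\label{coeff}
\end{equation}
for which the following assertions hold.

$1.$ The series
\begin{equation}
\varphi=\sum_{k=0}^\infty\ \sum_{|K|=k}d_K\,\wick{\chi^K}
\label{limit}
\end{equation}
converges on $S^{\beta'}$, the inner sums unconditionally and the outer sum
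absolutely. The field $\varphi$ is local and is local relative to all the
$\chi_\alpha$.

$2.$ Along the subsequence, every Wightman function of $\varphi_\nu$
converges on $S^{\beta'}$ to the corresponding function of $\varphi$.

In particular, any field whose Wightman functions are limits on $S^\beta$ of
those of a sequence of Wick polynomials is of the form $(\ref{limit})$.}

\medskip
{\bf Proof.} Choose $1/\beta<\gamma_0<\gamma<1/\beta'$. The function with
Fourier transform $\exp(-(1+|p|^2)^{\gamma_0/2})$ belongs to $S^\beta$, so
the integrals in (\ref{main}) are bounded uniformly in $\nu$ for
$b(s)=\exp s^\gamma$. Fix $a$ and $a'$ with
$$
\gamma/(1-\gamma)<a<a'<1/(\beta'-1).
$$
Then (B) applies to $S^{\beta'}$ with either of the exponents $a$ and $a'$.
Write $\varphi_\nu=\sum_k\wick{t_{k,\nu}}$. After adjusting the constant in
$B$, Theorem 1 gives
\begin{equation}
\sum_kL^k\|t_{k,\nu}\|_y^2\le B(L,y).
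\label{uniform}
\end{equation}
By Lemma 1, for $z\in T_y$,
\begin{equation}
|\cW_\nu(t_{k_1,\nu},\dots,t_{k_n,\nu};z)|
\le B(4n,y)^{n/2}\,2^{-k_1-\dots-k_n}.
\label{summable}
\end{equation}
By Montel's theorem and (B), we can pass to a subsequence along which all
Wightman functions converge, locally uniformly in the tubes and on
$S^{\beta'}$. We must identify the limit.

We may take each free system $E_\nu$ to be finite-dimensional. To apply
Lemma 3, we combine the norms (\ref{ynorm}) into one:
\begin{equation}
\|\chi\|^2=\sum_{j=0}^\infty\lambda_j\|\chi\|_{2^{-j}}^2,\qquad
\lambda_j=2^{-j-1}\exp(-2^{ja'}).
\label{onenorm}
\end{equation}
These weights satisfy
\begin{equation}
\sum_j\lambda_j\le1,\qquad
\sum_j\lambda_jB(L,2^{-j})<\infty\quad\text{for all }L.
\label{weights}
\end{equation}
The induced squared norm of a tensor of degree $k\ge1$ is a sum over indices
$j_1,\dots,j_k$. Bounding each term by means of its largest index, we get
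$\|t\|^2\le k\sum_j\lambda_j\|t\|_{2^{-j}}^2$. It follows that
\begin{equation}
\sup_\nu\sum_kL^k\|t_{k,\nu}\|^2<\infty\qquad\text{for all }L.
\label{bounded}
\end{equation}
The norm (\ref{onenorm}) may be infinite on part of $E_\nu$. However, the
terms with $j_2=\dots=j_k=0$ show that contracting $k-1$ legs of $t_{k,\nu}$
with linear functionals always gives an element of finite norm. We can
therefore replace $E_\nu$ by its subspace of elements of finite norm.

We now use the construction of Sec.~5. The sequence $(t_{k,\nu})$ defines an
element $t_k\in A_k$, which Lemma 3 expands as $t_k=\sum_{|K|=k}d_K\pi^K$.
Inequality (\ref{bounded}) gives (\ref{coeff}). Only countably many
$\pi_\alpha$ occur in these expansions. We keep these and choose homogeneous
self-adjoint representatives $\pi_{\alpha,\nu}$ for them.

By (\ref{onenorm}), $\|\chi\|_y\le\exp(Cy^{-a'})\|\chi\|$ for $y\le1$.
Lemma 1 thus gives, for any $s_i\in\Sym^{k_i}E_\nu$ and $z\in T_y$,
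\begin{equation}
|\cW_\nu(s_1,\dots,s_n;z)|\le
\prod_{i=1}^n\bigl(\sqrt n\,\exp(Cy^{-a'})\bigr)^{k_i}\|s_i\| .
\label{fixed}
\end{equation}
The ultrafilter limits $\cW$ obey the same bound for $s_i\in A_{k_i}$. They
are attained locally uniformly, by Montel's theorem, and hence also on
$S^{\beta'}$.

In particular, the functions $\cW(\pi_\alpha,\pi_{\alpha'};z)$ are limits on
$S^{\beta'}$ of the two-point functions of the mutually local Hermitian
fields $\wick{\pi_{\alpha,\nu}}$. They form a matrix of positive type that
satisfies translation invariance, the spectral condition, and the normal
commutation relations. Let $\chi_\alpha$ be the generalized free fields with
these two-point functions.

Their one-particle space has no nonzero invariant vector. Indeed, apply
Lemma 2 to the operator $\wick{\pi_{\alpha,\nu}}(f)$, where $f\in\cE$ is
supported in $O_1$ and $\hat f(0)=1$. The total masses are bounded in $\nu$,
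so in the limit
$\int e^{-2yp^0}|\hat f|^2\dd\mu_{\chi_\alpha}\le C_\alpha y^{-1/9}$ for
large $y$. Hence $\mu_{\chi_\alpha}$ has no atom at the origin, and the
$\chi_\alpha$ span a free system.

Lemma 3, applied to the forms (\ref{edge}), says that
$\cW(\pi^{K_1},\dots,\pi^{K_n};z)$ is exactly the Wightman function of the
monomials $\wick{\chi^{K_1}},\dots,\wick{\chi^{K_n}}$. The squared norm of a
vector created by $n$ smeared polynomials is a $2n$-point function. For fixed
$k_1,\dots,k_n$, it follows from (\ref{fixed}) and (B) that this vector
depends continuously on the corresponding elements $s_i\in A_{k_i}$. The
orthogonal expansion of $t_k$ converges unconditionally, and therefore so
does the $k$th inner sum in (\ref{limit}).

Estimate (\ref{summable}) also holds in the limit. With (B), it gives the
absolute convergence of the outer sum. Additional factors $\chi_\alpha$ only
multiply this estimate by $\exp(Cy^{-a'})$, so they can be included. This
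proves assertion 1. Finally, (\ref{summable}) allows us to interchange the
limit in $\nu$ with the sum over $k_1,\dots,k_n$, which gives assertion 2.
The theorem is proved.

\medskip
{\bf Remark.} The $\varphi_\nu$ may themselves be Wick series convergent on
$S^\beta$. Choose for each of them a partial sum for which the integral in
(\ref{main}), formed with the remainder, is less than $1/\nu$. By Theorem 1
and Lemma 1, this does not change the limits of the Wightman functions.
Repeating the limiting process therefore produces nothing new.

\section{Tempered limits and scattering}

We call a free system covariant if it is spanned by the components of
finite-component Poincar\'e covariant fields.

\medskip
{\bf Theorem 3.} {\it Let $\D\ge3$, and let $\varphi_\nu$ be Wick polynomials
whose two-point functions are bounded in $S'$. Then their degrees are
bounded, and Theorem $2$ holds with $S$ in place of $S^{\beta'}$ and with a
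finite outer sum in $(\ref{limit})$. If the free systems of the $\varphi_\nu$
are covariant, then the $\chi_\alpha$ belong to a covariant free system of
tempered fields.}

\medskip
{\bf Proof.} A bounded family of positive tempered measures has uniformly
bounded integrals in (\ref{main}) for some power weight. Theorem 1 bounds the
degrees. We repeat the proof of Theorem 2 with $\lambda_j=2^{-1-j(a+1)}$. All
the bounds in $y$ are now powers, and the tempered case of (B) applies.

For these weights, $\|\chi\|^2$ is equivalent to
$\int(1+p^0)^{-a-1}\dd(\mu_\chi+\mu_{\chi^*})$, uniformly in $\nu$. In the
covariant case, the subspace of elements of finite norm is therefore
invariant under the covering group of the Lorentz group. Its representation
$D_\nu$ satisfies $\|D_\nu(\Lambda)\|\le C|\Lambda|^{(a+1)/2}$. The
eigenvalues of a boost generator are thus bounded, so all the irreducible
components of all the $D_\nu$ belong to one finite list.

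For each $k$, the matrix elements of the representations $D_\nu^{\otimes k}$
consequently lie in one finite-dimensional space of continuous functions.
Hence there are finitely many group elements $\Lambda_r$ and continuous
functions $c_r$, independent of $\nu$, such that
$$
D_\nu^{\otimes k}(\Lambda)=\sum_rc_r(\Lambda)D_\nu^{\otimes k}(\Lambda_r).
$$
This identity passes to $A_k$, so each vector of $A_k$ generates a continuous
finite-dimensional representation. Condition (\ref{pure}) is preserved by
uniformly bounded maps acting on the legs, so $\Pi_k$ is invariant. We now
define generalized free fields, as in Theorem 2, for all elements of the span
of the orbits of the $\pi_\alpha$. This span is a countable sum of finite
multiplets, and the two-point functions are limits of covariant ones. The
theorem is proved.

\medskip
The bound on the degree is false for $\D=2$, where the normally ordered
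exponential of a massive free field is tempered \cite{Jaffe}.

\medskip
{\bf Corollary.} {\it Let $\D\ge3$, and let the Wightman functions of a
scalar field $\varphi$ be limits in $S'$ of those of a sequence of Wick
polynomials. Suppose the support of $\mu_\varphi$ contains an isolated mass
shell $p^2=m_0^2>0$. Then the incoming and outgoing scattering states of
these particles coincide.}

\medskip
{\bf Proof.} We realize $\varphi$ as in Theorem 3, on the Fock space over the
one-particle space $\gh$ of the $\chi_\alpha$. We first show that the sectors
with two or more particles contain no vector of sharp mass $m_0$.

Consider the measures $\mu_\pm$ of a localized smeared field $\chi_\alpha(f)$
in the variables $(m,\mathbf p)$. Let $\rho$ be the sum of $\mu_+$ and the
reflection of $\mu_-$ in $\mathbf p$, multiplied by $p^0$ in the Bose case.
By (\ref{cauchy}),
$\int e^{i\mathbf p\cdot\mathbf x}\cos(\sigma m)\,\dd\rho=0$ for
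$|\mathbf x|>2R$ and all $\sigma$. By uniqueness of the cosine transform, the
Fourier transform of $\rho(I\times\cdot)$ vanishes for $|\mathbf x|>2R$ for
every Borel set $I$ of masses. This measure therefore has a density bounded
by $C\rho(I\times\mathbb R^{\D-1})$. It follows that every spectral measure
on $\gh$ is absolutely continuous with respect to the product of a measure in
$m$ and the Lebesgue measure in $\mathbf p$. For a fixed $m$ and a fixed
$p'\in\bar V_+\setminus\{0\}$, the equation $(p+p')^2=m_0^2$ defines a
Lebesgue null set of $\mathbf p$. The claim follows from Fubini's theorem.

Let $\varphi^{\rm lin}$ be the part of (\ref{limit}) that is linear in the
$\chi_\alpha$. It is a tempered field, local relative to $\varphi$. If
$\hat f$ is supported sufficiently near the upper mass shell, the claim shows
that $\varphi(f)\Omega=\varphi^{\rm lin}(f)\Omega$. Mutually local tempered
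fields that create the same one-particle vectors have the same scattering
states \cite{Borchers,Hepp}. Indeed, for disjoint velocity supports, each
Haag-Ruelle operator can be commuted to the vacuum, replaced by its
counterpart, and commuted back, with an error that decreases faster than any
power of the time. The Haag-Ruelle operators of $\varphi^{\rm lin}$ are
time-independent creation operators. Both asymptotic states are thus equal to
the Fock product of the one-particle vectors. The corollary is proved.

\medskip
For example, the weakly coupled $\varphi^4$ field in three dimensions has
nontrivial scattering \cite{Constantinescu}. It is therefore not a limit in
$S'$ of any sequence of Wick polynomials.

\section{Scalar fields without derivatives}

In the preceding sections, compactly supported test functions were needed to
control the derivatives. Without derivatives, we can pass to hyperfunctions
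and also admit an indefinite metric.

Let $E$ be spanned by finitely many Hermitian scalar generalized free fields.
Suppose that their K\"all\'en-Lehmann measures form a real symmetric matrix
$\varrho$, and that a real symmetric matrix of measures $\varrho_{\rm maj}$
with $\pm\varrho\le\varrho_{\rm maj}$ is given. The measures may have any
infraexponential growth in the mass. For a positive metric, we take
$\varrho_{\rm maj}=\varrho$. If $\varphi$ is a Wick polynomial in these
fields, let $G_\varphi(r)$ be its Euclidean two-point function at distance
$r$, computed with $\varrho_{\rm maj}$ in place of $\varrho$.

\medskip
{\bf Theorem 4.} {\it Let $\D\ge3$, and let $\varphi_\nu$ be Wick polynomials
of this kind, each with its own $\varrho$ and $\varrho_{\rm maj}$. Suppose
that $\sup_\nu G_{\varphi_\nu}(r)<\infty$ for every $r>0$. Then, along a
subsequence, all Wightman functions converge locally uniformly in the tubes.
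Their limits are the unconditionally convergent Wick expansions of the
Wightman functions of a series $(\ref{series})$ in scalar generalized free
fields of infraexponential growth. If the metrics are positive, so is the
metric of the $\chi_\alpha$, and the series converges on $S^1$.}

\medskip
{\bf Proof.} Define $\|\chi\|_y^2$ as the Euclidean two-point function of
$\chi^*$ and $\chi$ at distance $2y$, computed with $\varrho_{\rm maj}$. This
norm is invariant under conjugation because the matrix is real. The two-point
forms have norm at most $1$ on $T_y$, and
$\sum_k\|t_k\|_y^2=G_\varphi(2y)$. For every mass, the product of $r^{\D-2}$
and the free Euclidean propagator is nonincreasing in $r$. Hence
\begin{equation}
\|t_k\|_y^2\le(y'/y)^{k(\D-2)}\|t_k\|_{y'}^2\qquad(y'\le y).
\label{scalar}
\end{equation}
This gives (\ref{uniform}) with $B(L,y)=\sup_\nu G_{\varphi_\nu}(2y/L)$. The
weights $\lambda_j=2^{-j-1}/(1+B(j+1,2^{-j}))$ satisfy (\ref{weights}).

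We can now follow the proof of Theorem 2 inside the tubes. In (\ref{fixed}),
the factor $\exp(Cy^{-a'})$ is replaced by a finite constant depending only
on $y$. Together with (\ref{coeff}), this gives unconditional convergence of
the Wick expansions, uniformly on each $T_y$.

The two-point functions of the $\wick{\pi_{\alpha,\nu}}$ are Laplace
transforms of real symmetric Lorentz invariant measures on $\bar V_+$. These
measures are dominated by the corresponding ones computed with
$\varrho_{\rm maj}$, whose Laplace transforms are bounded in $\nu$ at each
point. Their limits are therefore real symmetric Lorentz invariant measures
of infraexponential growth. By (\ref{scalar}), they have no atom at the
origin, so they define scalar generalized free fields $\chi_\alpha$.
Positivity, if present, passes to the limit. Finally, a test function in
$S^1$ allows the integration to be shifted into some $T_y$, which gives
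convergence on $S^1$. The theorem is proved.

\section{Conclusion}

In three or more dimensions, passing to limits of Wick polynomials with
varying free fields does not lead outside the Borchers classes of generalized
free fields. One bound on the two-point function controls the whole sequence,
and the series (\ref{series}) describe all its limit points.

These results close one route to an interacting model in four dimensions;
they do not decide whether such a model exists. Two narrower questions also
remain. We proved that the limiting free fields can be chosen Lorentz
covariant in the settings of Theorems 3 and 4, but not in the general setting
of Theorem 2. We also do not know whether Theorem 4 has a counterpart for
polynomials with derivatives of unbounded order, when only pointwise
convergence of the Schwinger functions is assumed.

\end{document}
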